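\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Example}[Theorem]{\sc Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\clh}{\mathcal H}
\newcommand{\cll}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[de Branges-Rovnyak spaces and Pick's theorem]{de Branges-Rovnyak spaces which are Nevanlinna-Pick spaces up to a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the de Branges-Rovnyak spaces $\clh(b)$ on the unit disc in which Pick's interpolation theorem holds up to a constant. The symbol $b$ is an arbitrary holomorphic self-map of the disc. There are two conditions. The first says that $b$ is uniformly far from being inner at every place and scale where it is not close to an automorphism. The second is a Carleson embedding for one explicit measure built from the hyperbolic derivative of $b$. It follows that Pick's theorem holds up to a constant for Cauchy transforms with $A_\infty$ weights, and with an absolute constant for Loewner kernels of Pick functions whose derivative has positive real part. On a Denjoy domain, the natural kernel decides interpolation up to a constant if and only if the boundary is homogeneous in the sense of Carleson.
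\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a positive semi-definite kernel on a set $\Omega$, and let $\clh(K)$ be its reproducing kernel Hilbert space. If a matrix-valued multiplier of $\clh(K)$ of norm at most one takes the values $W_1,\dots,W_n$ at the points $z_1,\dots,z_n$, then
\begin{equation}\label{pick}
\big[(I-W_iW_j^*)K(z_i,z_j)\big]_{i,j=1}^n\ge0 .
\end{equation}
Pick's theorem is the converse for the Szeg\H o kernel. Kernels for which the converse holds for matrices of all sizes are called \emph{complete Nevanlinna-Pick} (CNP) kernels; see \cite{AM}.

For a holomorphic map $b:\D\to\D$, the \emph{de Branges-Rovnyak space} $\clh(b)$ is the space with kernel
\[
K^b(w,\zeta)=\frac{1-b(w)\overline{b(\zeta)}}{1-w\bar\zeta}\qquad(w,\zeta\in\D);
\]
see \cite{Sarason}. The CNP kernels of this form were found by Chu \cite{Chu}.

\begin{Theorem}[Chu]
Let $b$ be non-constant with $b(0)=0$. Then $K^b$ is a CNP kernel if and only if $b(w)=w\psi(b(w))$ for some $\psi$ in the closed unit ball of $H^\infty(\D)$.
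\end{Theorem}

This has been extended to the Drury-Arveson space by Sautel \cite{Sautel}, to sub-Bergman spaces by Luo and Zhu \cite{LZ}, and to a wide class of base kernels by Ahmed, Das and Panja \cite{ADP}. Sau \cite{Sau} treats CNP factors, and Luo and Rydhe \cite{LR} prove the CNP property for de Branges-Rovnyak spaces on which the shift is concave.

All of these results concern the exact norm. Chu's condition forces $b$ to be injective (see \cite{ADP}), so it excludes $b(w)=w^2/2$, although in that case $\clh(b)$ is just $H^2$ with an equivalent norm. To ask about the space and its multipliers, rather than about one norm, one has to allow a constant.

We say that $K$ has the \emph{Nevanlinna-Pick property up to a constant} if there is $C$ with the following property: whenever scalars $W_j$ satisfy \eqref{pick}, some multiplier of norm at most $C$ takes the value $W_j$ at $z_j$ for every $j$. Equivalently, the interpolation norm of any finite set of data is comparable to the quantity computed from the Pick matrix. This property survives equivalent renorming, rescaling of the kernel, and bijective changes of variable.

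\textbf{Question:} \textit{Which de Branges-Rovnyak spaces have the Nevanlinna-Pick property up to a constant?}

The answer is positive if $\clh(b)$ has an equivalent CNP norm, for instance if it coincides with a Dirichlet-type space \cite{CR,Shimorin}. It is negative if $b$ is inner and not an automorphism, because then all multipliers are constant \cite{Crofoot}. For non-inner $b$ there are many multipliers, but their description is delicate \cite{LS}, and we know of no earlier criterion. In this article we answer the question for every $b$.

The answer is easiest to state in the upper half-plane $\C_+$, whose points we write as $z=x+iy$. Put
\[
\Phi(z)=i\,\frac{1+b(w)}{1-b(w)}\quad\text{where } w=\frac{z-i}{z+i},\qquad
k(z,\zeta)=\frac{\Phi(z)-\overline{\Phi(\zeta)}}{z-\bar\zeta}.
\]
Then $\Phi$ is an arbitrary holomorphic self-map of $\C_+$, and $k$ is $K^b$ after a change of variable and a rescaling. Let $V=\im\Phi$, let $v$ be the boundary function of $V$ on $\R$, and write $k(z)=k(z,z)=V(z)/y$. We denote harmonic measure at $z$ by $\omega_z$, and hyperbolic area by $d\lambda=dx\,dy/y^2$. The quantity
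\[
\eta(z)=1-\Big(\frac{y\,|\Phi'(z)|}{V(z)}\Big)^2\in[0,1]
\]
measures how far $\Phi$ is from an automorphism near $z$; compare the M\"obius distortion in \cite{IN}. If $\tau_w(\zeta)=(w-\zeta)/(1-\bar w\zeta)$ and $b_w=\tau_{b(w)}\circ b\circ\tau_w$, then $\eta(z)=1-|b_w'(0)|^2$. Finally, let $\sigma$ be normalized arc length on $\T$, take arguments in $(-\pi,\pi]$, and put
\[
Y_\eps=\big\{z\in\C_+:\ \eps/2\le\eta(z)\le\eps,\ \ |\arg\Phi'(z)|\ge\pi/4\big\}.
\]
Consider the following conditions.

\begin{itemize}
\item[(A)] For every $\eps>0$ there is $\delta(\eps)>0$ such that
\[
\omega_z\big(\{v\ge\delta(\eps)V(z)\}\big)\ge\delta(\eps)\quad\text{whenever }\eta(z)\ge\eps .
\]
\item[(A$'$)] There is a constant $A$ such that
\[
1-|b_w'(0)|^2\le A\int_\T(1-|b_w|^2)\,d\sigma\qquad(w\in\D).
\]
\item[(B$_\eps$)] There is a constant $B$ such that
\[
\int_{Y_\eps}\frac{|f(z)|^2}{k(z)}\,d\lambda(z)\le B\|f\|^2\qquad(f\in\clh(k)).
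\]
\end{itemize}

\begin{Theorem}\label{main}
For every holomorphic map $b:\D\to\D$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\clh(b)$ has the Nevanlinna-Pick property up to a constant.
\item The same holds for column data $W_j\in\C^r$, with a constant independent of $r$.
\item Condition {\rm(A$'$)} holds, and {\rm(B$_\eps$)} holds for all sufficiently small $\eps>0$.
\item Condition {\rm(A)} holds, and {\rm(B$_\eps$)} holds for some $\eps\in(0,1/2)$.
\end{enumerate}
The constant in {\rm(ii)} depends only on the function $\delta(\cdot)$ and the numbers $\eps$ and $B$ in {\rm(iv)}.
\end{Theorem}

Condition (A$'$) says that $b_w$ can be close to an inner function only by being close to a rotation. Condition (B$_\eps$) concerns the places where $\Phi$ is almost an isometry but turns the vertical direction. It is a two weight inequality for the Cauchy transform, of the kind studied in \cite{LSSUW}. It does not follow from (A), as Example~\ref{example} shows. In many cases, however, $Y_\eps$ is empty or has finite area, and then only the pointwise condition remains. This gives the following applications. Recall that
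\begin{equation}\label{nev}
\Phi(z)=a_0+az+\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\mu(t)
\end{equation}
with $a_0\in\R$, $a\ge0$ and $\mu\ge0$.

\begin{Theorem}\label{apps}
\begin{enumerate}[\rm(1)]
\item If $\re\Phi'\ge0$ on $\C_+$, then $k$ has the Nevanlinna-Pick property up to an absolute constant.
\item If $\mu$ is given by an $A_\infty$ weight, then $k$ has the Nevanlinna-Pick property up to a constant.
\item Let $E\subset\R$ be a non-empty compact set which is the support of $1_E\,dt$. The kernel
\[
k(z,\zeta)=\frac1\pi\int_E\frac{dt}{(t-z)(t-\bar\zeta)}\qquad(z,\zeta\in\C_+),
\]
whose multiplier algebra is $H^\infty(\C\setminus E)$, has the Nevanlinna-Pick property up to a constant if and only if $E$ is homogeneous. This means that $|E\cap(x-\rho,x+\rho)|\ge c\rho$ for some $c>0$, all $x\in E$ and all $0<\rho\le\operatorname{diam}E$.
\end{enumerate}
\end{Theorem}

Homogeneous sets were introduced by Carleson \cite{Carleson} in connection with the corona problem. Exact interpolation needs a whole family of kernels already on finitely connected domains \cite{Abrahamse}.

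Conditions (iii) and (iv) are in particular necessary for $\clh(b)$ to have an equivalent CNP norm. We do not decide when such a norm exists, and we do not obtain a constant independent of the number of columns for general matrix data.

The proof does not pass through a CNP kernel. We extend the space to both half-planes, where its norm is governed by jumps across $\R$. Given a test function, a fixed point argument produces a majorant $F$ whose near-zeros occur only where jumps are cheap. We then solve a B\'ezout equation for $F$ and its reflection, and this yields the interpolant.

Several ideas are borrowed. The use of reflection, and of points at which a set has large harmonic measure, comes from the corona theorem of Garnett and Jones \cite{GJ}. Testing on one cyclic subspace at a time is related to the work of Davidson and Hamilton \cite{DH}. Fixed point theorems were used to build majorants by Kislyakov \cite{Kislyakov}. The use of the Marcus-Spielman-Srivastava theorem in interpolation follows Aleman, Hartz, McCarthy and Richter \cite{AHMR}.

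Section~\ref{S2} sets up the two-sided space and some basic estimates. Theorem~\ref{main} is proved in Section~\ref{S3}, and Theorem~\ref{apps} in Section~\ref{S4}.

\section{Background materials}\label{S2}

If $b$ is an automorphism, then $\eta\equiv0$ and $\clh(b)$ is one-dimensional, so all statements in Theorem~\ref{main} hold trivially. We exclude this case, and then $\eta>0$ everywhere. We write $k_z=k(\cdot,z)$ and $\hat k_z=k_z/\|k_z\|$.

\subsection*{Hyperbolic distortion}
Let $d$ be the distance of the metric $|dz|/y$. The Schwarz-Pick lemma gives $|b_w''(0)|\le2(1-|b_w'(0)|^2)$, and hence
\begin{equation}\label{eta}
y|\nabla\eta|\le2\eta,\qquad \eta(\zeta)\le e^{2d(z,\zeta)}\eta(z).
\end{equation}
Since $y^2\Delta\log k(z)=\eta$, we have $y^2\Delta\log(1-\eta)=-2\eta$ where $\eta<1$. Thus $y^2\Delta\eta$ is bounded on $\{\eta\le1/2\}$. Also, $|\Phi(z)-\overline{\Phi(\zeta)}|^2\ge4V(z)V(\zeta)$ gives
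\begin{equation}\label{near}
|\hat k_\zeta(z)|^2\ge k(z)\cosh^{-2}\big(d(z,\zeta)/2\big).
\end{equation}

We use the following compactness principle. Real increasing affine changes of variable in the source and the target reduce any given point to $z=i$, with $\Phi(i)=i$. If $\Phi_n(i)=i$ and $\eta_n(i)\to0$, then a subsequence converges locally uniformly to the identity or to one of the maps
\begin{equation}\label{auto}
z\mapsto-t+\frac{1+t^2}{t-z}\qquad(t\in\R).
\end{equation}

\begin{Lemma}\label{move}
For each $R\ge2$ there are $\eps_R>0$ and $D_R$, depending only on $R$, with the following property. If $\eta(z)\le\eps_R$ and $|\arg\Phi'(z)|\ge\pi/4$, then there is a point $z'$ with $d(z,z')\le D_R$ and
\[
k(z')\ge Rk(z),\qquad 1-|\langle\hat k_z,\hat k_{z'}\rangle|^2\le R^{-2},\qquad\re\Phi'(z')<0 .
\]
\end{Lemma}

\begin{proof}
Let $D_R=\max_{|t|\le3}d(i,t+i/R)$. If no $\eps_R$ works, then a normalized sequence of counterexamples converges to a map \eqref{auto} with $|t|\le\cot(\pi/8)<3$. This map has a kernel of rank one, and at $z'=t+i/R$ it satisfies $k(z')=-\Phi'(z')=(1+t^2)R^2$. So the three inequalities hold at $z'$ far enough along the sequence, a contradiction.
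\end{proof}

\subsection*{The two-sided space}
Extend $\Phi$ to $\C\setminus\R$ by $\Phi(\bar z)=\overline{\Phi(z)}$. By \eqref{nev}, $k$ becomes the kernel of the space $\cll$ of functions
\[
f(z)=c+\int\frac{\phi(t)\,d\mu(t)}{t-z}\quad(z\in\C\setminus\R),\qquad\|f\|^2=\frac{|c|^2}a+\int|\phi|^2d\mu ,
\]
where $c=0$ if $a=0$. The space $\clh(k)$ consists of the restrictions to $\C_+$, with the quotient norm. The reflection $f^\#(z)=\overline{f(\bar z)}$ is an antilinear isometry of $\cll$. We write $\cll^n$ for the space of $\C^n$-valued functions with entries in $\cll$.

Put $P\nu(z)=\int y|t-z|^{-2}d\nu(t)$, so that $V=ay+P\mu$, and let $N_f=P(|\phi|\mu)$. For $z\in\C_+$ we have
\begin{equation}\label{osc}
|f(z)-f(\bar z)|\le2N_f(z),\qquad|f(z)-f(z')|\le C_DN_f(z)\ \text{ if }d(z,z')\le D .
\end{equation}

Let $f_\pm$ be the boundary functions from above and below, and let $[f]=f_+-f_-$. For $f\in\cll$ we have $[f]=2i\phi v$ almost everywhere, and $v\,dt$ is $\pi$ times the absolutely continuous part of $\mu$. Therefore
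\begin{equation}\label{J}
J(f)^2:=\int_\R\frac{|[f]|^2}{4v}\,dt\le\pi\|f\|^2 .
\end{equation}
Here and below, $0/0=0$ and $s/0=\infty$ for $s>0$. Let $\tilde f=f/(\Phi\pm i)$ on $\C_\pm$. The next lemma is a form of the two-component model of de Branges and Rovnyak (see \cite{NV}). We include the proof.

\begin{Lemma}\label{norm}
A holomorphic function $f$ on $\C\setminus\R$ belongs to $\cll$ if and only if $\tilde f\in H^2(\C_\pm)$ on both half-planes and the right side below is finite. In that case
\begin{equation}\label{normf}
\pi\|f\|^2=\int_\R|\tilde f_+|^2dt+\int_\R\frac{|[f]-2iv\tilde f_+|^2}{4v}\,dt .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\beta=(\Phi-i)/(\Phi+i)$ on $\C_+$, and let $W=\left[\begin{smallmatrix}1&\beta\\ \bar\beta&1\end{smallmatrix}\right]$ on $\R$. The range space $W^{1/2}L^2(\R,\C^2)$ has the squared norm
\[
\int_\R\Big(|u_1|^2+\frac{|u_2-\bar\beta u_1|^2}{1-|\beta|^2}\Big)dt .
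\]
For $u=(\tilde f_+,\tilde f_-)$ this is the right side of \eqref{normf}. The pairs in $H^2(\C_+)\oplus H^2(\C_-)$ form a closed subspace of the range space.

Let $s_\zeta$ be the Szeg\H o kernel of the half-plane containing $\zeta$. The vectors
\[
W\begin{bmatrix}s_\zeta\\-\overline{\beta(\zeta)}s_\zeta\end{bmatrix}\ (\zeta\in\C_+),\qquad
W\begin{bmatrix}-\beta(\bar\zeta)s_\zeta\\ s_\zeta\end{bmatrix}\ (\zeta\in\C_-)
\]
lie in this subspace. They represent evaluation at $\zeta$, because $\langle u,Wg\rangle=\langle u,g\rangle_{L^2}$. Multiplying out, their values at $z$ are $\pi^{-1}k(z,\zeta)/\big((\Phi(z)\pm i)\overline{(\Phi(\zeta)\pm i)}\big)$, where the signs are those of $\im z$ and $\im\zeta$. This identifies the subspace with $\cll$.
\end{proof}

By \eqref{J} and \eqref{normf}, $\|\sqrt v\,\tilde f_+\|_2\le2\sqrt\pi\|f\|$. A second application of Lemma~\ref{norm} gives the following domination principle.

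\begin{Lemma}\label{dom}
Let $f\in\cll^n$, and let $g:\C\setminus\R\to\C^l$ be holomorphic with $|g|\le|f|$ and $J(g)<\infty$. Then $g\in\cll^l$ and $\|g\|\le3\|f\|+J(g)$.
\end{Lemma}

We say that $F\in\cll$ \emph{dominates} a vector-valued function $g$ if
\[
\max\big(|g(z)|,|g(\bar z)|\big)\le|F(z)|\qquad(z\in\C_+).
\]

\begin{Lemma}\label{outer}
To each non-zero $g\in\cll^n$ one can assign a function $F=\mathcal O(g)\in\cll$ which has no zeros in $\C_+$, dominates $g$ and itself, and satisfies $\|F\|^2\le2\|g\|^2$. If $g_j\to g$ in norm and all the $g_j$ share a non-zero component, then $\mathcal O(g_j)\to\mathcal O(g)$ weakly.
\end{Lemma}

\begin{proof}
Let $G=(g,g^\#)$, so that $|G(\bar z)|=|G(z)|$. On $\C_+$ write $\tilde G=O\Theta$, where $O$ is the scalar outer function with $|O|=|\tilde G|$ on $\R$ and $O(i)>0$. Then $|\Theta|\le1$, with equality almost everywhere on $\R$. Define
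\[
F=(\Phi+i)O\ \text{ on }\C_+,\qquad F(z)=\langle G(z),\Theta(\bar z)\rangle\ \text{ on }\C_- .
\]
For $z\in\C_+$ we have $|F(\bar z)|\le|G(z)|\le|F(z)|$. Moreover $F_\pm=\langle G_\pm,\Theta\rangle$, so Lemma~\ref{norm} gives $F\in\cll$ and $\|F\|\le\|G\|$.

In the last statement, $\tilde G_j\to\tilde G$ in $L^2(\R)$. The common component gives the functions $\log|\tilde G_j|$ a common minorant in $L^1(\omega_i)$, so they converge in $L^1(\omega_i)$. Thus $O_j\to O$ and $F_j\to F$ pointwise. Since the $F_j$ are bounded in norm, they converge weakly.
\end{proof}

The next estimate is proved by Uchiyama's method; see \cite{Nikolski}.

\begin{Lemma}\label{uch}
Assume {\rm(A)}, and let $0<\eps<1/2$ and $\delta=\delta(\eps)$. Then
\[
\int_{\{\eps\le\eta\le1/2\}}\frac{N_f(z)^2}{k(z)}\,d\lambda\le\frac{12\pi}{\delta^6}\|f\|^2\qquad(f\in\cll).
\]
\end{Lemma}

\begin{proof}
Let $H(z)=\int\sqrt v\,d\omega_z$ and $Z=H^4/V$. Since $H^2\le V$, we have $0\le Z\le V$. As $H$ and $V$ are harmonic,
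\[
\Delta Z=\frac{12H^2|\nabla H|^2}V-\frac{8H^3\nabla H\cdot\nabla V}{V^2}+\frac{2H^4|\nabla V|^2}{V^3}\ge\frac{2H^4|\nabla V|^2}{3V^3}.
\]
Put $Q=2V-Z$ and $\Psi=N_f^2/Q$. Then
\[
\Delta\Psi=2Q\,|\nabla(N_f/Q)|^2+\frac{N_f^2}{Q^2}\Delta Z\ge\frac{N_f^2}{4V^2}\Delta Z\ge0 .
\]
On the set in question, $H^2\ge\delta^3V$ and $|\nabla V|^2\ge V^2/(2y^2)$. Hence $y\Delta\Psi\ge\delta^6N_f^2/(12Vy)$ there.

By the Cauchy-Schwarz inequality, $0\le\Psi\le P(|\phi|^2\mu)$. So the Green potential of $\Delta\Psi$ at $iT$ is at most $P(|\phi|^2\mu)(iT)\le\|f\|^2/T$. Multiplying by $T$ and letting $T\to\infty$, Fatou's lemma gives $\int y\Delta\Psi\,dx\,dy\le\pi\|f\|^2$.
\end{proof}

Finally, we need the following consequence of \cite{MSS}.

\begin{Theorem}[Marcus, Spielman, and Srivastava]\label{MSS}
There is an absolute constant $C_0$ with the following property. A finite family of unit vectors whose Gram matrix has norm $\Lambda$ can be partitioned into at most $C_0\Lambda$ subfamilies whose Gram matrices $G$ satisfy $\|G-I\|\le1/2$.
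\end{Theorem}

Indeed, \cite[Corollary 1.5]{MSS} gives $\lceil\Lambda\rceil$ subfamilies whose Gram matrices have norm at most $4$. The paving theorem of \cite[Section 6]{MSS} then applies to each $G-I$.

\section{Characterization: Necessity and sufficiency}\label{S3}

The implication (ii)$\Rightarrow$(i) of Theorem~\ref{main} is trivial. For (iii)$\Rightarrow$(iv), note that
\[
\int_\T(1-|b_w|^2)\,d\sigma=\int_\R\frac{4vV(z)}{|\Phi_+-\overline{\Phi(z)}|^2}\,d\omega_z\le\int_\R\min\Big(1,\frac{4v}{V(z)}\Big)d\omega_z .
\]
So (A$'$) implies (A), with $\delta(\eps)=\eps/(8A)$. It remains to prove (i)$\Rightarrow$(iii) and (iv)$\Rightarrow$(ii).

\subsection*{Necessity}
Assume that (i) holds with constant $C$.

\begin{Proposition}\label{necA}
Condition {\rm(A$'$)} holds with $A=4C^2$.
\end{Proposition}

\begin{proof}
The kernel $K^{b_w}$ arises from $K^b$ by a change of variable and a rescaling. We may therefore assume that $b(0)=0$ and $w=0$.

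The data $0\mapsto0$ and $\zeta\mapsto(1-1/K^b(\zeta,\zeta))^{1/2}$ satisfy \eqref{pick}. Letting $\zeta\to0$ and using normal families, we get a multiplier $m$ of norm at most $C$ with $|m'(0)|^2=1-|b'(0)|^2$.

Let $\alpha=\int(1-|b|^2)\,d\sigma$, and let $T_b$ be multiplication by $b$ on $H^2$. For $g\in\clh(b)$ we have $\langle g,b\rangle_{H^2}=\langle g,(I-T_bT_b^*)b\rangle_{\clh(b)}$. Also
\[
\|(I-T_bT_b^*)b\|_{\clh(b)}^2=\|b\|_{H^2}^2-\|T_b^*b\|_{H^2}^2\le\|b\|_{H^2}^2-\|b\|_{H^2}^4\le\alpha .
\]
The function $b_1(\zeta)=b(\zeta)/\zeta$ lies in the unit ball of $\clh(b)$, because $K^b-b_1\otimes\bar b_1=K^{b_1}$ is positive semi-definite. Taking $g=mb_1$, we obtain
\[
\Big|m'(0)-\int(1-|b|^2)\,m\,\bar\zeta\,d\sigma\Big|=|\langle g,b\rangle_{H^2}|\le C\sqrt\alpha .
\]
Hence $|m'(0)|\le C\sqrt\alpha+C\alpha\le2C\sqrt\alpha$.
\end{proof}

\begin{Proposition}\label{necB}
Condition {\rm(B$_\eps$)} holds for all sufficiently small $\eps$.
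\end{Proposition}

\begin{proof}
Let $M=\sqrt3\,C$ and $R=\max(4M,16M^2C_0)$, and let $\eps\le\min(\eps_R,1/6)$. Take a finite set $\{z_j\}\subset Y_\eps$ with mutual distances at least $1$, and let $z_j'$ be the points given by Lemma~\ref{move}. Put
\[
\Lambda=\sup_{\|f\|\le1}\sum_j\frac{|f(z_j)|^2}{k(z_j)},\qquad\Lambda'=\sup_{\|f\|\le1}\sum_j\frac{|f(z_j')|^2}{k(z_j')}.
\]
These are the norms of the Gram matrices of $\{\hat k_{z_j}\}$ and $\{\hat k_{z_j'}\}$, whether computed in $\clh(k)$ or in $\cll$. By \eqref{osc},
\[
\frac{|f(z_j')|^2}{k(z_j')}\le\frac2R\,\frac{|f(z_j)|^2}{k(z_j)}+C_R\frac{N_f(z_j)^2}{k(z_j)} .
\]
The hyperbolic discs of radius $1/2$ about the $z_j$ are disjoint, and by \eqref{eta} they lie in $\{\eps/6\le\eta\le1/2\}$. Condition (A) holds by Proposition~\ref{necA}. So Harnack's inequality and Lemma~\ref{uch} give
\begin{equation}\label{boot}
\Lambda'\le2\Lambda/R+C',
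\end{equation}
where $C'$ is independent of the set $\{z_j\}$.

\textbf{Claim:} $\Lambda\le4M^2C_0\Lambda'$.

\textit{Proof of the claim.} Partition $\{\hat k_{z_j'}\}$ as in Theorem~\ref{MSS}, and fix one subfamily, with index set $S$. For each choice of signs $\theta=(\theta_j)_{j\in S}$, the data $z_j'\mapsto\theta_j/\sqrt3$ satisfy \eqref{pick}. So there is a multiplier $m_\theta$ of norm at most $M$ with $m_\theta(z_j')=\theta_j$.

Let $m_j$ be the average of $\theta_jm_\theta$ over all $\theta$. Then $m_j$ has norm at most $M$ and $m_j(z_j')=1$. Bessel's inequality gives $\sum_{j\in S}\|m_jf\|^2\le M^2\|f\|^2$. The function $(m_j-1)\hat k_{z_j}$ vanishes at $z_j'$ and has norm at most $2M$. Therefore
\[
|m_j(z_j)-1|\le2M\big(1-|\langle\hat k_{z_j},\hat k_{z_j'}\rangle|^2\big)^{1/2}\le2M/R\le1/2 .
\]
It follows that
\[
\sum_{j\in S}\frac{|f(z_j)|^2}{k(z_j)}\le4\sum_{j\in S}\|m_jf\|^2\le4M^2\|f\|^2 .
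\]
Summing over the subfamilies proves the claim.

The claim and \eqref{boot} give $\Lambda\le8M^2C_0C'$. Now tile $\C_+$ by Whitney squares. In each square that meets $Y_\eps$, choose a point of $Y_\eps$ at which $|f|^2/k$ is largest. These points split into a bounded number of $1$-separated sets, and (B$_\eps$) follows.
\end{proof}

\subsection*{Sufficiency}
Assume (iv). In this subsection, constants depend only on $\delta(\cdot)$, $\eps$ and $B$, unless we say otherwise.

The first step compares $|F(\bar z)|$ with $|F(z)|$ at points where $\eta$ is small. The error is controlled by a vector-valued function whose norm is at most a constant times that of $F$. Let $\{\zeta_n\}$ be a maximal $1$-separated subset of $\C_+$.

\begin{Lemma}\label{key}
There are functions $\gamma_n:\cll\to[0,\infty)$, weakly continuous on bounded sets, such that $\sum_n\gamma_n(F)^2\le C_1\|F\|^2$ and
\begin{equation}\label{keyineq}
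|F(z)F(\bar z)|\ge\tfrac18|F(z)|^2-C\eta(z)^{1/12}\sum_n|\gamma_n(F)\hat k_{\zeta_n}(z)|^2
\end{equation}
whenever $F\in\cll$ and $\eta(z)\le\eps/100$.
\end{Lemma}

\begin{proof}
Define $\psi(\xi)=\max\big(\re(-\xi)^{3/4},0\big)$ on $\C\setminus[0,\infty)$, and $\psi=0$ on $[0,\infty)$. This function is continuous, and it vanishes exactly on the sector $|\arg\xi|\le\pi/3$. Hence it is subharmonic on $\C$. By homogeneity,
\begin{equation}\label{psi}
\re\xi\ge\tfrac14|\xi|-C\psi(\xi)^{4/3}.
\end{equation}
Let $g\in\cll$ with $g^\#=g$, and put $u=\psi(g^2/\Phi')$ on $\{\eta<1/2\}$. There $k(z)/\sqrt2\le|\Phi'(z)|\le k(z)$. So $u$ is subharmonic, and
\begin{equation}\label{ubd}
u(z)^{4/3}\le2|g(z)|^2/k(z)\le2\|g\|^2 .
\end{equation}
Let $L=\{\eps/2\le\eta\le\eps\}$.

\textbf{Claim I:} $\int_Lu^{4/3}d\lambda\le C\|g\|^2$.

\textit{Proof of claim I.} On $Y_\eps$ use \eqref{ubd} and (B$_\eps$). At a point of $L\setminus Y_\eps$ where $u\ne0$, we have $|\arg g^2|>\pi/3-\pi/4$. Hence $|g|\le C|\im g|\le CN_g$ there, and Lemma~\ref{uch} applies.

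\textbf{Claim II:} If $\eta(z)\le\eps/100$, then $u(z)\le C\int_Le^{-d(z,\zeta)}u(\zeta)\,d\lambda(\zeta)$.

\textit{Proof of claim II.} Let $\chi$ be a smooth decreasing function of $\eta$, equal to $1$ where $\eta\le\eps/2$ and to $0$ where $\eta\ge\eps$. Its hyperbolic gradient and Laplacian are bounded and supported in $L$.

The bounded function $\chi u$ has non-tangential limit $0$ at almost every $x\in\R$. To see this, suppose first that $\int(t-x)^{-2}d\mu(t)<\infty$. By dominated convergence, $\Phi'$ then has a positive limit at $x$ and $g$ has a real limit, so $u\to0$. At every other $x$ we have $k(z)\to\infty$ by Fatou's lemma. Since $g$ has finite limits almost everywhere, \eqref{ubd} applies.

Now map $\C_+$ conformally onto $\D$ so that $z$ goes to $0$. By \eqref{eta}, $d(z,L)\ge1$. In the sense of distributions,
\[
\Delta(\chi u)\ge2\operatorname{div}(u\nabla\chi)-u\Delta\chi .
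\]
With $G_\rho(w)=\frac1{2\pi}\log^+(\rho/|w|)$, Jensen's formula gives
\[
u(0)\le\int_\T(\chi u)(\rho\zeta)\,d\sigma(\zeta)+\int_Lu\,\big(2|\nabla\chi||\nabla G_\rho|+G_\rho|\Delta\chi|\big)\,dA ,
\]
where $dA$ is Euclidean area. The first term tends to $0$ as $\rho\to1$. The second is at most $C\int_Lu\,(1-|w|)^{-1}dA$. This proves the claim.

Define
\[
U_g(z)=\int_Le^{-\frac78d(z,\zeta)}u(\zeta)\,d\lambda(\zeta).
\]
By \eqref{eta}, $e^{-2d(z,L)}\le2\eta(z)/\eps$. So Claim II gives
\begin{equation}\label{gain}
u(z)^{4/3}\le C\eta(z)^{1/12}U_g(z)^{4/3}\qquad\text{if }\eta(z)\le\eps/100 .
\end{equation}

Since $e^{-d(z,\zeta)}$ is comparable to $y\im\zeta/|z-\bar\zeta|^2$, we have
\[
\int_{\C_+}e^{-\frac78d(z,\zeta)}(\im\zeta)^p\,d\lambda(\zeta)=C_py^p\qquad(1/8<p<7/8).
\]
Schur's test with the function $y^{3/16}$ shows that the kernel $e^{-7d/8}$ defines a bounded operator on $L^{4/3}(\lambda)$. Also $U_g(z)\le e^{d(z,z')}U_g(z')$. By Claim I,
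\[
\sum_nU_g(\zeta_n)^{4/3}\le C\int U_g^{4/3}d\lambda\le C\|g\|^2 .
\]
If a sequence of such functions $g$ converges weakly, then the corresponding functions $u$ converge pointwise and are bounded in $L^{4/3}(L)$. Hence they converge weakly there. As $e^{-7d(\zeta_n,\cdot)/8}\in L^4(\lambda)$, the numbers $U_g(\zeta_n)$ converge. Bounded sets of $\cll$ are weakly metrizable, so $U_g(\zeta_n)$ is weakly continuous on them.

Finally, write $F=g_1+ig_2$ with $g_j^\#=g_j$, and set
\[
\gamma_n(F)^2=U_{g_1}(\zeta_n)^{4/3}+U_{g_2}(\zeta_n)^{4/3}.
\]
We have $FF^\#=g_1^2+g_2^2$ and $|F|^2\le2(|g_1|^2+|g_2|^2)$. Apply \eqref{psi} to $g_1^2/\Phi'$ and $g_2^2/\Phi'$, add, and use \eqref{gain}. This gives
\[
|F(z)F(\bar z)|\ge\tfrac18|F(z)|^2-C\eta(z)^{1/12}k(z)\big(U_{g_1}(z)^{4/3}+U_{g_2}(z)^{4/3}\big).
\]
Choosing $n$ with $d(z,\zeta_n)\le1$ and using \eqref{near}, we obtain \eqref{keyineq}.
\end{proof}

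We now find a function which dominates its own error term.

\begin{Proposition}\label{fix}
There are constants $\kappa,\eps_1>0$ with the following property. Let $f\in\cll^n$ be a unit vector, and let $X:\cll\to\cll^r$ be a contraction of finite rank. Then there is $F\in\cll$, with $\|F\|\le2$ and without zeros in $\C_+$, which dominates each of $f$, $F$, $\kappa XF$ and $\kappa X(F^\#)$, and which satisfies
\begin{equation}\label{nozero}
|F(\bar z)|\ge|F(z)|/16\qquad\text{whenever }\eta(z)<\eps_1 .
\end{equation}
\end{Proposition}

\begin{proof}
Choose $\kappa$ with $4\kappa^2(2+C_1)=1$. For each integer $l\ge1$, consider the map
\[
F\mapsto\mathcal O\big(f,\ \kappa XF,\ \kappa X(F^\#),\ \kappa\gamma_1(F)\hat k_{\zeta_1},\dots,\kappa\gamma_l(F)\hat k_{\zeta_l}\big)
\]
on the closed ball of radius $2$ in $\cll$. The argument of $\mathcal O$ has squared norm at most $2$, and it depends continuously on $F$ from the weak topology to the norm topology. By Lemma~\ref{outer}, the map is a weakly continuous self-map of the ball. By the Schauder-Tychonoff theorem it has a fixed point $F_l$.

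Let $F$ be a weak limit of a subsequence of $(F_l)$. The pointwise inequalities pass to the limit. Thus $F$ dominates the four functions in the statement, and
\[
\kappa^2\sum_j|\gamma_j(F)\hat k_{\zeta_j}(z)|^2\le|F(z)|^2\qquad(z\in\C_+).
\]
Since $F$ dominates $f$, it does not vanish identically on $\C_+$. By Hurwitz's theorem it has no zeros there. Now \eqref{keyineq} gives $|F(\bar z)|\ge(\frac18-C\kappa^{-2}\eta(z)^{1/12})|F(z)|$ for $\eta(z)\le\eps/100$, and \eqref{nozero} follows.
\end{proof}

The next lemma does not involve $\Phi$. It plays the role of the $\bar\partial$-constructions in \cite{GJ}, and we prove it by duality.

\begin{Lemma}\label{RH}
Let $E\subset\R$ be measurable, let $0<\delta<1$, and let $s$ be in the closed unit ball of $H^\infty(\C_+)$. Suppose that $|s(z)|\ge\delta$ whenever $\omega_z(E)\le\delta$. Then there is $h\in H^\infty(\C_+)$, with norm bounded in terms of $\delta$ alone, such that $2\re(sh)=1$ almost everywhere on $\R\setminus E$.
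\end{Lemma}

\begin{proof}
We transfer the problem to $\D$. Note that $|s|\ge\delta$ almost everywhere off $E$. Put $c=e^{-3}/4$, choose $N$ with $c\delta e^{N\delta-1}=3$, and let $M=ce^{2N}$.

Let $\mathcal C$ be the set of all $u\in L^\infty(\T)$ such that $|u|\le M$ on $E$, while $\re(su)=1$ and $|\im(su)|\le2$ off $E$. This set is convex and weak$^*$ compact. It suffices to show that it meets $H^\infty$, for then $h=u/2$ works. Suppose that it does not. By the Hahn-Banach theorem there is $g\in H^1$ with $g(0)=0$ and $\sup_{u\in\mathcal C}\re\int ug\,d\sigma<0$. With $G=g/s$, this says
\begin{equation}\label{sep}
\int_{\T\setminus E}\big(\re G+2|\im G|\big)d\sigma+M\int_E|g|\,d\sigma<0 .
\end{equation}

Let $t(w)=N\omega_w(E)$, and let $S$ be holomorphic with $\im S=t$. Consider
\[
\Psi_0=\re G+|\im(G\cos S)|+|\im(G\sin S)|,\qquad\Psi_1=c|g|e^{2t}.
\]
The function $\Psi_1=c|ge^{-2iS}|$ is subharmonic on $\D$. The function $\Psi_0$ is subharmonic on $\{t<N\delta\}$, where $\delta|G|\le|g|\le|G|$. Expressing $\cos S$ and $\sin S$ through $e^{\pm iS}$, we find that
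\[
\big(\tfrac12e^t-e^{-t}-1\big)|G|\le\Psi_0\le3e^t|G| .
\]
The left side is at least $\frac14e^t|G|$ when $t\ge2$. By the choice of $c$ and $N$, it follows that $\Psi_1\le\Psi_0$ for $2\le t\le3$, and $\Psi_0\le\Psi_1$ for $N\delta-1\le t<N\delta$. Since $N\delta-1>3$, the function
\[
\Psi=\begin{cases}\Psi_0&\text{where }t<3,\\ \max(\Psi_0,\Psi_1)&\text{where }2<t<N\delta,\\ \Psi_1&\text{where }t>N\delta-1\end{cases}
\]
is well defined and subharmonic on $\D$. It satisfies $|\Psi|\le C_\delta|g|$, and in particular $\Psi(0)=0$.

The radial limit of $\Psi$ equals $M|g|$ almost everywhere on $E$. Almost everywhere off $E$, the function $S$ has a real limit, so the radial limit of $\Psi$ is at most $\re G+2|\im G|$. The radial maximal function of $g$ is integrable. Hence the sub-mean value inequality and dominated convergence contradict \eqref{sep}.
\end{proof}

\textit{Proof of} (iv)$\Rightarrow$(ii). Let $z_j\in\C_+$ and $W_j\in\C^r$ satisfy \eqref{pick}. Then $k_{z_j}\otimes\xi\mapsto(W_j^*\xi)k_{z_j}$ defines a contraction on the span of these vectors. Extend it by zero on the orthogonal complement, and let $X$ be the adjoint. Thus $X:\cll\to\cll^r$ is a contraction of finite rank, and
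\begin{equation}\label{X}
(Xg)(z_j)=W_jg(z_j)\qquad(g\in\cll).
\end{equation}
Fix a unit vector $f\in\cll^n$, and let $F$ be given by Proposition~\ref{fix}. The function $s=F^\#/F$ belongs to the closed unit ball of $H^\infty(\C_+)$.

\textbf{Claim:} There are a set $E\subset\{v>0\}$ and a constant $\delta_2>0$ such that
\begin{equation}\label{E}
\int_E\frac{|F_+|^2}v\,dt\le C,\qquad\text{and}\qquad\omega_z(E)\ge\delta_2\ \text{ whenever }|s(z)|<1/16 .
\end{equation}

\textit{Proof of the claim.} Let $\phi\in L^2(\mu)$ be the density of $F$, and let $\phi^*$ be its centred maximal function with respect to $\mu$. Then $\|\phi^*\|_{L^2(\mu)}\le C\|F\|$ with an absolute constant, and $N_F(t+iy)\le\phi^*(t)P\mu(t+iy)$.

Suppose that $|s(z)|<1/16$. By \eqref{osc}, $|F(z)|\le3N_F(z)$. By \eqref{nozero}, $\eta(z)\ge\eps_1$. So, with $\delta_1=\delta(\eps_1)$, condition (A) gives $\omega_z(\{v\ge\delta_1V(z)\})\ge\delta_1$.

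Write $\phi$ as a combination of four non-negative functions, each bounded by $|\phi|$. Kolmogorov's weak type inequality for their Cauchy transforms gives
\[
\omega_z\big(\{|F_+-F(z)|>RN_F(z)\}\big)\le C/R .
\]
Also $\omega_z(\{t:|t-x|>Ry\})\le1/R$. Fix $R$ so large that these two bounds add up to at most $\delta_1/2$. Then there is a set of harmonic measure at least $\delta_1/2$ on which $v\ge\delta_1V(z)$ and, by Harnack's inequality,
\[
|F_+(t)|\le(R+3)N_F(z)\le C\phi^*(t)V(z)\le C_2\,\phi^*(t)v(t).
\]
Therefore $E=\{v>0,\ |F_+|\le C_2\phi^*v\}$ has both properties in \eqref{E}. This proves the claim.

By the claim, Lemma~\ref{RH} applies to $s$ and $E$ with $\delta=\min(1/16,\delta_2/2)$. Let $h$ be the function it provides. Define a holomorphic function $p$ on $\C\setminus\R$ by requiring that
\[
p=h/F\quad\text{and}\quad p^\#=(1-sh)/F\qquad\text{on }\C_+ .
\]
Then $pF^\#+p^\#F=1$, and $|p(z)|,|p(\bar z)|\le C/|F(z)|$ for $z\in\C_+$. Off $E$ we have $\overline{1-sh}=sh$ and $s=\overline{F_-}/F_+$, so $[p]=h\overline{[F]}/|F_+|^2$ there. Consequently, almost everywhere on $\R$,
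\begin{equation}\label{jump}
|F_+|^2\,|[p]|\le C\big(|[F]|+1_E|F_+|\big).
\end{equation}

Set
\[
m=p\,X(F^\#)+p^\#XF .
\]
By \eqref{X}, $m(z_j)=W_j$ for every $j$. Since $F$ dominates $\kappa XF$ and $\kappa X(F^\#)$, we have $|m|\le C$ on $\C\setminus\R$.

The boundary values of $f$, $XF$ and $X(F^\#)$ from both sides are bounded by $C|F_+|$, and those of $p$ and $p^\#$ are bounded by $C/|F_+|$. Also $|[p^\#]|=|[p]|$. The product rule for jumps now gives
\[
|[m\otimes f]|\le C\big(|[f]|+|[XF]|+|[X(F^\#)]|+|F_+|^2|[p]|\big).
\]
By \eqref{J}, \eqref{E} and \eqref{jump}, $J(m\otimes f)\le C$. Lemma~\ref{dom} then shows that $\|m\otimes f\|\le C$.

It remains to remove the dependence of $m$ on $f$. Let $C_3$ be the larger of the two bounds just obtained for $|m|$ and $\|m\otimes f\|$. Let $\mathcal K$ be the set of holomorphic maps $m:\C\setminus\R\to\C^r$ with $|m|\le C_3$ and $m(z_j)=W_j$ for all $j$. This set is convex, and compact for locally uniform convergence.

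Let $f_1,\dots,f_n\in\cll$ be unit vectors. For positive weights $t_j$ with sum $1$, apply the construction to $f=(\sqrt{t_j}f_j)_j$. It gives $m\in\mathcal K$ with
\begin{equation}\label{avg}
\textstyle\sum_jt_j\|mf_j\|^2\le C_3^2 .
\end{equation}
Let $\Sigma$ be the set of $\xi\in\R^n$ for which some $m\in\mathcal K$ satisfies $\|mf_j\|^2\le\xi_j$ for all $j$. It is convex and non-empty. If it missed $(-\infty,4C_3^2)^n$, there would be a probability vector $t'$ with $t'\cdot\xi\ge4C_3^2$ on $\Sigma$. This contradicts \eqref{avg} with $t_j=(t_j'+1/n)/2$.

Thus the closed sets $\{m\in\mathcal K:\|mf\|\le2C_3\}$, indexed by the unit vectors $f\in\cll$, have the finite intersection property. A common element is a multiplier from $\cll$ to $\cll^r$ of norm at most $2C_3$. Its restriction to $\C_+$ is the required interpolant. This completes the proof of Theorem~\ref{main}. \qed

\section{Three applications}\label{S4}

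For $z\in\C_+$, consider the probability measure and the unimodular function
\[
\mu_z=\frac1{k(z)}\Big(a\delta_\infty+\frac{d\mu(t)}{|t-z|^2}\Big),\qquad e_z(t)=\frac{t-\bar z}{t-z}
\]
on $\R\cup\{\infty\}$. The mean of $e_z$ under $\mu_z$ is $q=\Phi'(z)/k(z)$. Hence \emph{$\eta(z)$ is the variance of $e_z$}, and
\begin{equation}\label{var}
\eta(z)+|q-1|^2=\int\frac{4y^2}{|t-z|^2}\,d\mu_z(t).
\end{equation}
If $|\arg\Phi'(z)|\ge\pi/4$, then $|q-1|^2\ge1/2$.

\subsection*{Pick functions with $\re\Phi'\ge0$}
\textit{Proof of Theorem~\ref{apps}\,(1).} If $\Phi$ is constant, then $k$ is a multiple of the Szeg\H o kernel. Otherwise $\re\Phi'>0$, so $\Phi$ is injective, and so is each $b_w=\sum_{n\ge1}c_n\zeta^n$. Comparing areas gives $\sum n|c_n|^2\le1$. Hence
\[
\int_\T|b_w|^2d\sigma\le|c_1|^2+\tfrac12(1-|c_1|^2),
\]
which is (A$'$) with $A=2$. By Lemma~\ref{move} with $R=2$, the set $Y_\eps$ is empty for an absolute $\eps$. Theorem~\ref{main} now gives an absolute constant. \qed

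\subsection*{Cauchy transforms with $A_\infty$ weights}
\textit{Proof of Theorem~\ref{apps}\,(2).} Suppose that the left side of \eqref{var} is at least $\eps$. Put $I=[x-Ry,x+Ry]$ with $R^2=8/\eps$. Then $\mu_z(I)\ge\eps/8$, and so $\mu(I)\ge\eps yV(z)/8$. An $A_\infty$ weight is at least a fixed multiple of its average on half of any interval. This gives (A).

If $|\arg\Phi'(z)|\ge\pi/4$, we may take $\eps=1/2$ above. Since $\mu$ is doubling, the intervals $[x-2y,x-y]$ and $[x+y,x+2y]$ both have $\mu_z$-measure bounded below, uniformly in $z$. Their images under $e_z$ are a fixed distance apart, so $\eta(z)$ is bounded below. Thus $Y_\eps$ is empty for small $\eps$, and Theorem~\ref{main} applies. \qed

\subsection*{Denjoy domains}
\textit{Proof of Theorem~\ref{apps}\,(3).} Here $\Phi(z)=\frac1\pi\int_E(t-z)^{-1}dt$, so that $v=1_E$, $V(z)=\omega_z(E)$ and $\mu_z=1_E\,\omega_z/V(z)$. The functions in $\cll$ are holomorphic on the connected set $\C\setminus E$. Hence $\cll=\clh(k)$, and every multiplier extends to a function in $H^\infty(\C\setminus E)$. Conversely, every such function is a multiplier, by Lemma~\ref{dom} and the boundedness of the Hilbert transform on $L^2$.

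Condition (A) now says that $V$ is bounded below on each set $\{\eta\ge\eps\}$. Let $D=\operatorname{diam}E$. The set $e_z(E)$ has diameter at most $2D/y$. Together with \eqref{var}, this gives
\begin{equation}\label{den}
\eta(z)\le\frac{4D^2}{y^2},\qquad\eta(z)+|q-1|^2\le\frac{4y^2}{\dist(z,E)^2}.
\end{equation}

Suppose that $E$ is homogeneous. Then (A) follows from \eqref{den}. If $z\in Y_\eps$, then $\dist(z,E)\le3y$. If also $y\le D$, then $V(z)$ is bounded below, so $\mu_z\le C\omega_z$. As $e_z$ is uniformly distributed on $\T$ under $\omega_z$, this bounds $\eta(z)$ below. Thus, for small $\eps$, the points of $Y_\eps$ satisfy $D\le y\le3D/\sqrt\eps$ and $\dist(z,E)\le3y$. So $Y_\eps$ has finite hyperbolic area, and (B$_\eps$) holds.

Conversely, suppose that (A) holds. For the map \eqref{auto}, $\partial_yV\le0$ exactly where $|x-t|\le y$, and $\partial_y^2V<0$ wherever $\partial_yV=0$. For the identity, $\partial_yV>0$. By the compactness principle there is an absolute $\eps_0>0$ such that, whenever $\eta(z)<\eps_0$:
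\begin{enumerate}[(a)]
\item if $\partial_yV(z)=0$, then $\partial_y^2V(z)<0$;
\item if $\partial_yV(z)\le0$, then $\partial_yV(z+\xi)>0$ for all real $\xi$ with $10y\le|\xi|\le20y$.
\end{enumerate}
By (A), there is $\delta\in(0,1)$ such that $V(z)<\delta$ implies $\eta(z)<\eps_0$.

Let $x$ be a density point of $E$, so that $V(x+iy)\to1$ as $y\to0$. By (a), the function $y\mapsto V(x+iy)$ has no local minimum with value less than $\delta$. Hence
\begin{equation}\label{mono}
\partial_yV(x+iy)\le0\qquad\text{whenever }V(x+iy)<\delta .
\end{equation}
Density points are dense in $E$, so \eqref{mono} holds for all $x\in E$.

Let $\delta'=\delta/1000$, and suppose that $V(x+iy)<\delta'$ for some $x\in E$ and $y\le D/20$. By \eqref{mono}, $V(z)<\delta'$ at $z=x+iD/20$. Choose $x'\in E$ with $D/2\le|x-x'|\le D$. Harnack's inequality gives $V(z')<\delta$ at $z'=x'+iD/20$. By \eqref{mono}, $\partial_yV\le0$ at both $z$ and $z'$, which contradicts (b).

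Therefore $\omega_{x+iy}(E)\ge\delta'$ for all $x\in E$ and $y\le D/20$. For $\rho\le D$, take $y=\delta'\rho/2$. Then
\[
\delta'\le\omega_{x+iy}(E)\le\frac{|E\cap(x-\rho,x+\rho)|}{\pi y}+\frac{\delta'}2 ,
\]
so $E$ is homogeneous. \qed

We close by showing that the second condition in Theorem~\ref{main} cannot be omitted.

\begin{Example}\label{example}
Let $\Phi(z)=z+i-\cot\pi z$. Then $a=1$, $v=1$, and $\mu$ has an atom of mass $1/\pi$ at each integer. When $V(z)$ is large, $\mu_z$ is close to a point mass at $\infty$ or at the nearest integer, so $\eta(z)$ is small. Hence $V$ is bounded on each set $\{\eta\ge\eps\}$, and {\rm(A)} holds.

On the other hand, $\eta(iy)\to0$ as $y\to0$, and $\Phi'(iy)=1-\pi/\sinh^2\pi y$ is negative for small $y$. So for every small $\eps$ the set $Y_\eps$ has interior points. Both $Y_\eps$ and $k(z)$ are invariant under $z\mapsto z+1$, and $1\in\clh(k)$. Thus {\rm(B$_\eps$)} fails for $f=1$. By Theorem~\ref{main}, this space does not have the Nevanlinna-Pick property with any constant. In particular, it has no equivalent CNP norm.
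\end{Example}

\end{document}
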